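\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\iq}{iq}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Surface area of graphic and cographic zonotopes\\ via random spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the isoperimetric problem, up to constant factors, for the two basic families of space-tiling zonotopes.
The least surface area at unit volume in $\R^n$ has order $n$ for graphic zonotopes and order $n^{3/4}$ for cographic zonotopes.
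The first result determines the growth of the minimum in a problem of Cesaroni--Novaga on lattices of Voronoi's first kind.
We also show that the regular permutohedron, which attains that minimum in dimensions two and three, is not a local minimizer in any dimension $n\ge16$.
\end{abstract}

\section{Introduction}

This article studies how small the surface area of a zonotope can be when the zonotope comes from a graph, and hence tiles space.
For a convex body $P\subset\R^n$ put
$$
\iq(P)=\frac{\area(\partial P)}{\vol(P)^{(n-1)/n}},
$$
and for a lattice $\Lambda$ let $\iq(\Lambda)$ be the quotient of its Voronoi cell.
The cube has $\iq=2n$, while Novaga--Song \cite{NS2} showed that the infimum over all convex translational tiles is $(2\sqrt{\pi e}+o(1))\sqrt n$.
We obtain three results in the range between these values.
The first is a linear lower bound for the zonotopes built from the cuts of a graph.
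The second is that the most symmetric of them is not the best one.
The third is that the zonotopes built from the cycles of a graph obey a different law, with exponent $3/4$.

\subsection*{Lattices of Voronoi's first kind}
A lattice of rank $n$ is of \emph{Voronoi's first kind} if it is generated by vectors $b_0,\dots,b_n$ with $\sum b_i=0$ and $b_i\cdot b_j\le0$ for $i\ne j$.
These are the cut lattices of weighted graphs, and the linear images of their Voronoi cells are the \emph{graphic zonotopes}.
Let $\gamma_n$ be the infimum of $\iq(\Lambda)$ over such lattices.
Every lattice of rank at most three is of the first kind \cite{CS}.
For $n=2$ and $n=3$ the infimum is attained by $A_n^*$, whose cell is the regular permutohedron; the case $n=3$ is due to Hales--Song \cite{HS} and Cesaroni--Novaga \cite{CN}.
The latter authors ask for $\gamma_n$ when $n\ge4$ \cite[Open problem 6.2]{CN}.

\begin{Thm}[Theorems \ref{thm:graphic}, \ref{thm:limit} and \ref{thm:unstable}]\label{thm:A}
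\leavevmode
\begin{enumerate}
\item Every graphic zonotope $P\subset\R^n$ satisfies $\iq(P)>n/2$.
\item The limit $\gamma=\lim\gamma_n/n$ exists and $1/2\le\gamma<1.12$, whereas $\iq(A_n^*)/n$ tends to $1.237\ldots$.
\item For $n\ge16$, the lattice $A_n^*$ is not a local minimizer of $\iq$ among lattices of the first kind.
\end{enumerate}
\end{Thm}

Thus no graphic zonotope improves on the cube by a factor of four, in any dimension.

\subsection*{Tropical Jacobians}
The dual family consists of the flow lattices $H_1(\Gamma,\Z)$ of graphs with edge lengths.
The linear images of their Voronoi cells are the \emph{cographic zonotopes}.

\begin{Thm}[Theorems \ref{thm:cographic} and \ref{thm:upper}]\label{thm:B}
There are absolute constants $c,C>0$ with the following property.
Every cographic zonotope $P\subset\R^n$ satisfies $\iq(P)\ge c\,n^{3/4}$, and for every $n$ some flow lattice $\Lambda$ of rank $n$ satisfies $\iq(\Lambda)\le C\,n^{3/4}$.
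\end{Thm}

The torus $H_1(\Gamma,\R)/H_1(\Gamma,\Z)$ is the tropical Jacobian of $\Gamma$, and the image of the boundary of the Voronoi cell is its theta divisor \cite{MZ}.
Hence the least area of the theta divisor of a unit-volume tropical Jacobian of genus $n$ has order $n^{3/4}$.
For arbitrary principally polarized tropical abelian varieties the order is $n^{1/2}$, by \cite{NS2}.

\begin{Rem}
We settle the problem of Cesaroni--Novaga only in its asymptotic form, up to a constant factor.
We do not find the exact value of $\gamma_n$ or of $\gamma$.
Our lower bounds also do not cover the space-tiling zonotopes that are neither graphic nor cographic (Section \ref{sec:spec}).
\end{Rem}

\subsection*{Random spanning trees}
The facets of our zonotopes correspond to the fundamental cuts or cycles of a random spanning tree.
Short cuts and cycles force a large surface area.
The exponent $3/4$ comes from the following estimate, which requires no hypothesis on the graph or on its edge lengths.

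\begin{Thm}[Theorem \ref{thm:short}]
There are absolute constants $\delta,C_0>0$ with the following property.
In a connected graph of genus $m\ge1$ and total length $W$, the weighted random spanning tree has, in expectation, at least $\delta m$ fundamental cycles of length at most $C_0W/\sqrt m$.
\end{Thm}

We use such estimates to compare the surface area of a zonotope with the volumes of its projections along its edges.
Induction on the dimension then treats all weights and all linear images together.

\subsection*{Related works}
To our knowledge, the best earlier lower bound for either family in high dimensions was the bound of order $\sqrt n$ in \cite{NS2}.
Jo\'os--L\'angi \cite{JL} treated zonotopes with $n$ or $n+1$ generators, and Naor--Regev \cite{NR} constructed convex $\Z^n$-tiles of area $n^{1/2+o(1)}$.
The surface formula in Proposition \ref{prop:voronoi} appears for $n=3$ in \cite{CN}.
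The cofactor identity \eqref{eq:cofactor} is used in \cite{HS,NS1}.
Projection along the edges is used in \cite{NS1} to pass from dimension four to dimension three at a minimizer, and Proposition \ref{prop:induction} is an averaged version of that step.

The identity for two-component forests in Lemma \ref{lem:forest} is known; see Kassel--Wilson \cite{KW} and Richman--Shokrieh--Wu \cite{RSW}.
The square-root scale for distances in random spanning trees of high-dimensional graphs is established in \cite{PR,MNS}, where an added root vertex is used as it is here.
Our passage from intersections of walks to intersections with a loop-erasure is the argument of Lyons--Peres--Schramm \cite{LyPS}.

\subsection*{Structure of Article}
Section \ref{sec:zono} sets up the zonotopes and the induction.
Section \ref{sec:graphic} proves Theorem \ref{thm:A}.
Section \ref{sec:short} proves the estimate for fundamental cycles, and Section \ref{sec:cographic} proves Theorem \ref{thm:B}.
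The standard facts (A1)--(A6) that we quote are stated in the Appendix.

\section{Zonotopes of graphs and their projections}\label{sec:zono}

\subsection{Graphic and cographic zonotopes}
Let $\Gamma=(V,E)$ be a finite connected graph, with loops and multiple edges allowed, and with weights $c_e>0$.
For $X\subset E$ write $c(X)=\sum_{e\in X}c_e$ and $c^X=\prod_{e\in X}c_e$.
Orient the edges and give $\R^E$ the quadratic form $\sum c_ex_e^2$.
We treat two cases in parallel.
\begin{itemize}
\item In the \emph{graphic} case, $\Lambda\subset\Z^E$ is the lattice of gradients of integer functions on $V$. Its rank is $n=|V|-1$, and a \emph{basis} is a spanning tree.
\item In the \emph{cographic} case, $\Lambda=H_1(\Gamma,\Z)\subset\Z^E$. Its rank is the genus $n=|E|-|V|+1$, and a \emph{basis} is the complement of a spanning tree.
\end{itemize}
The graphic case gives exactly the lattices of the first kind, with $c_{ij}=-b_i\cdot b_j$.

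Let $A$ be an $n\times E$ matrix whose rows generate $\Lambda$.
Its maximal minors are $\pm1$ on the bases and $0$ elsewhere.

\begin{Def}
Let $M$ be a real $n\times n$ matrix with $|\det M|=1$, and let $a_e$ be the columns of $MA$.
We call $P=\sum_e[0,c_ea_e]$ a graphic or cographic zonotope, according to the case.
\end{Def}

Since the weights can be rescaled, both classes are closed under all invertible linear maps.

Put $Z=\sum_Bc^B$, summed over the bases.
Let $B$ be the random basis with law $c^B/Z$, and put $p_e=\PP(e\in B)$, so that $\sum p_e=n$.
The edges with $p_e=0$ are those with $a_e=0$. They do not affect $P$, and we omit them from sums and products over its generators.

The letter $I$ always denotes an $(n-1)$-element subset of a basis. Put
$$
w_I=c^I/Z,\qquad S_I=\{e: I\cup\{e\}\text{ is a basis}\}.
$$
For $e\in B$, the set $S_{B-e}$ is the fundamental cut of $e$ in the graphic case and its fundamental cycle in the cographic case.
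For every function $g$ on subsets of $E$,
\begin{equation}\label{eq:exchange}
\E\sum_{e\in B}g(S_{B-e})=\sum_Iw_I\,c(S_I)\,g(S_I).
\end{equation}

Define $\nu_I\in\R^n$, up to sign, by $\nu_I\cdot x=\det((a_e)_{e\in I},x)$.
Then $\nu_I\cdot a_e$ is $\pm1$ for $e\in S_I$ and $0$ otherwise.
The decomposition of a zonotope and of its facets into parallelepipeds \cite{Sh} gives
\begin{equation}\label{eq:sigma}
\vol(P)=Z,\qquad \sigma(P):=\frac{\area(\partial P)}{2\vol(P)}=\sum_Iw_I|\nu_I|.
\end{equation}
Let $Q=\sum c_ea_ea_e^T$.
By the Cauchy--Binet formula, $\det Q=Z$ and $\det(Q+xx^T)=Z+\sum_Ic^I(\nu_I\cdot x)^2$. Therefore
\begin{equation}\label{eq:cofactor}
\sum_Iw_I\,\nu_I\nu_I^T=Q^{-1}.
\end{equation}

\begin{Lem}\label{lem:trace}
For every $X\subset E$,
$$
\sum_Iw_I\frac{c(S_I\cap X)^2}{|\nu_I|^2}\le\sum_{e\in X}c_e|a_e|^2.
$$
\end{Lem}
\begin{proof}
Let $Q_X=\sum_{e\in X}c_ea_ea_e^T$. Then $c(S_I\cap X)=\nu_I^TQ_X\nu_I\le|\nu_I|\,|Q_X\nu_I|$.
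By \eqref{eq:cofactor} the left side is at most $\tr(Q_XQ^{-1}Q_X)$.
This is at most $\tr Q_X$, because $0\le Q_X\le Q$.
\end{proof}

\subsection{Voronoi cells}

\begin{Prop}\label{prop:voronoi}
For a suitable $M$ the zonotope $P$ is similar to the Voronoi cell of $\Lambda$, and
$$
\iq(\Lambda)=2Z^{1/2n}\sum_Iw_I\,c(S_I)^{1/2}=2Z^{1/2n}\,\E\sum_{e\in B}c(S_{B-e})^{-1/2}.
$$
\end{Prop}
\begin{proof}
Let $A_e$ be the columns of $A$ and $Q_0=\sum c_eA_eA_e^T$, so that $\Lambda$ is isometric to $Q_0^{1/2}\Z^n$.
Put $P_0=\sum_e[-\frac12,\frac12]\,c_eQ_0^{-1/2}A_e$.
For $k\in\Z^n$, the support function of $P_0$ at $Q_0^{1/2}k$ is
$$
\tfrac12\sum c_e|A_e\cdot k|\le\tfrac12\sum c_e(A_e\cdot k)^2=\tfrac12|Q_0^{1/2}k|^2.
$$
So $P_0$ lies in the Voronoi cell. Both have volume $\sqrt Z$, hence they coincide.
Take $M=Z^{1/2n}Q_0^{-1/2}$.
Then $Q=Z^{1/n}\mathrm{Id}$ and $c(S_I)=\nu_I^TQ\nu_I=Z^{1/n}|\nu_I|^2$.
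Now apply \eqref{eq:sigma} and \eqref{eq:exchange} to $\iq(P)=2Z^{1/n}\sigma(P)$.
\end{proof}

\begin{Lem}\label{lem:sum}
Let $\Lambda_1,\Lambda_2$ be both cut lattices or both flow lattices, of ranks $n_1,n_2$.
There is a lattice $\Lambda$ of the same type and of rank $n=n_1+n_2$ with
$$
\Big(\frac{\iq(\Lambda)}{n}\Big)^n=\Big(\frac{\iq(\Lambda_1)}{n_1}\Big)^{n_1}\Big(\frac{\iq(\Lambda_2)}{n_2}\Big)^{n_2}.
$$
\end{Lem}
\begin{proof}
Scale $\Lambda_i$ so that its cell has $\area/\vol=n_i$. The volume of the cell is then $(\iq(\Lambda_i)/n_i)^{n_i}$.
Gluing the two graphs at a vertex gives the orthogonal sum.
Its cell is the product of the two cells and has $\area/\vol=n$.
\end{proof}

\subsection{Minors and projections}
Fix $X\subset E$ and condition on $B\setminus X$.
This decides which edges outside $X$ lie in the spanning tree.
Contract those edges and delete the other edges outside $X$.
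The result is a connected weighted graph $\Gamma'$ with edge set $X$, and $B\cap X$ is its random basis.
We mark the quantities attached to $\Gamma'$ with a prime.
Note that $\E p'_e=p_e$ for $e\in X$.

\begin{Lem}[Localization]\label{lem:local}
If $g(\emptyset)=0$, then
$$
\sum_Iw_I\,g(S_I\cap X)=\E\sum_{I'}w'_{I'}\,g(S'_{I'}),
$$
where the inner sum is empty when $\Gamma'$ has rank zero.
\end{Lem}
\begin{proof}
The sets $I$ with $S_I\cap X\ne\emptyset$ are exactly the unions $J\cup I'$, where $J$ is a possible value of $B\setminus X$ and $I'$ is obtained by removing one element from a basis of the corresponding $\Gamma'$.
For such a set, $S_I\cap X=S'_{I'}$ and $w_I=(c^JZ'/Z)\,w'_{I'}=\PP(B\setminus X=J)\,w'_{I'}$.
\end{proof}

Let $n\ge2$ and let $P_e$ be the orthogonal projection of $P$ to $a_e^\perp$.
It is a zonotope of the same type as $P$, attached to $\Gamma/e$ in the graphic case and to $\Gamma-e$ in the cographic case.
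Multiplying a parallelepiped of $P_e$ by the height $c_e|a_e|$ gives
\begin{equation}\label{eq:proj}
c_e|a_e|\vol(P_e)=p_eZ,\qquad c_e|a_e|\area(\partial P_e)=2\sum_{I\ni e}c^I|\nu_I|.
\end{equation}
We write
$$
y_e=\frac{\vol(P_e)}{\vol(P)}=\frac{p_e}{c_e|a_e|}.
$$

\begin{Prop}\label{prop:induction}
Fix one of the two types, and let $\beta_2,\beta_3,\ldots$ be positive numbers.
Suppose that for every $n\ge2$, all $n$-dimensional zonotopes of this type satisfy
\begin{equation}\label{eq:key}
\frac{\sigma(P)}n\ge\beta_n\prod_ey_e^{p_e/n}.
\end{equation}
Then they all satisfy $\iq(P)\ge2n(\beta_2\cdots\beta_n)^{1/n}$.
\end{Prop}
\begin{proof}
Put $\Psi(P)=(\iq(P)/2n)^n=(\sigma(P)/n)^n\vol(P)$, which equals $1$ for a segment.
Summing \eqref{eq:proj} over $e$ gives $\sum p_e\sigma(P_e)=(n-1)\sigma(P)$.
By the inequality of arithmetic and geometric means,
$$
\Big(\frac{\sigma(P)}n\Big)^{n-1}\ge\prod_e\Big(\frac{\sigma(P_e)}{n-1}\Big)^{(n-1)p_e/n}
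=\frac1{\vol(P)}\prod_e\Big(\frac{\Psi(P_e)}{y_e}\Big)^{p_e/n}.
$$
Multiplying by \eqref{eq:key} gives $\Psi(P)\ge\beta_n\prod_e\Psi(P_e)^{p_e/n}$, and induction finishes the proof.
\end{proof}

\section{Graphic zonotopes}\label{sec:graphic}

In this section the sets $I$ are the spanning forests with two components, and the weights $c_e$ are conductances.

\subsection{Linear lower bound}

\begin{Lem}[cf.\ \cite{KW,RSW}]\label{lem:forest}
For every $X\subset E$,
$$
\sum_{I:\,S_I\cap X\ne\emptyset}w_I\ge\frac14\sum_{e\in X}\frac{p_e^2}{c_e}.
$$
\end{Lem}
\begin{proof}
By Lemma \ref{lem:local} and $\E(p'_e)^2\ge p_e^2$, it suffices to treat $X=E$.
Fix a vertex $o$, and let $G$ be the inverse of the Laplacian with the row and column of $o$ removed, extended by zero.
Let $U_I$ be the tree of $I$ not containing $o$.
By (A1) and Jacobi's identity for complementary minors, for a vertex $u$ and an edge $e=uv$,
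$$
\sum_{I:\,u\in U_I}w_I=G_{uu},\qquad\sum_{I:\,e\in U_I}w_I=c_e(G_{uu}G_{vv}-G_{uv}^2).
$$
A tree has one more vertex than edges, so
$$
\sum_Iw_I=\sum_uG_{uu}-\sum_{e=uv}c_e(G_{uu}G_{vv}-G_{uv}^2).
$$
For $u\ne o$, multiply the term $G_{uu}$ by $\sum_{e=uv}c_e(G_{uu}-G_{uv})=1$, where the sum is over the edges at $u$.
With $r_e=G_{uu}-G_{uv}$ and $s_e=G_{vv}-G_{uv}$, we obtain
$$
\sum_Iw_I=\sum_ec_e(r_e^2-r_es_e+s_e^2)\ge\frac14\sum_ec_e(r_e+s_e)^2.
$$
Finally $r_e+s_e$ is the effective resistance across $e$, which is $p_e/c_e$ by (A2).
\end{proof}

\begin{Thm}\label{thm:graphic}
Every graphic zonotope $P\subset\R^n$ satisfies $\iq(P)\ge4^{1/n}\,n/2$.
\end{Thm}
\begin{proof}
We have $|\nu_I|\ge1/|a_e|$ for all $e\in S_I$.
Apply Lemma \ref{lem:forest} to $X_r=\{e:1/|a_e|>r\}$ and integrate over $r$:
$$
\sigma(P)\ge\int_0^\infty\sum_{I:\,S_I\cap X_r\ne\emptyset}w_I\,dr
\ge\frac14\sum_e\frac{p_e^2}{c_e|a_e|}=\frac14\sum_ep_ey_e.
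$$
Thus \eqref{eq:key} holds with $\beta_n=1/4$, and Proposition \ref{prop:induction} applies.
\end{proof}

\subsection{Permutohedra and cubic graphs}
Up to scale, $A_n^*$ is the cut lattice of the complete graph on $N=n+1$ vertices with unit weights.
Remove a uniform edge from its random spanning tree and choose one of the two components uniformly.
By Cayley's formula, the number $k$ of vertices of this component has law
\begin{equation}\label{eq:pi}
\pi_k=\binom Nk\frac{k^{k-1}l^{l-1}}{2nN^{N-2}},\qquad l=N-k,\quad 1\le k\le N-1.
\end{equation}
Let $x$ be the random variable $n/(kl)\in(0,1]$.

\begin{Thm}\label{thm:limit}
The limit $\gamma=\lim\gamma_n/n$ exists and $1/2\le\gamma<1.12$. On the other hand,
$$
\lim_{n\to\infty}\frac{\iq(A_n^*)}n=2\sum_{k\ge1}\frac{k^{k-3/2}e^{-k}}{k!}=1.237\ldots.
$$
\end{Thm}
\begin{proof}
By Lemma \ref{lem:sum} the sequence $n\log(\gamma_n/n)$ is subadditive.
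Hence $\gamma$ exists, and $\gamma\ge1/2$ by Theorem \ref{thm:graphic}.

Proposition \ref{prop:voronoi} gives $\iq(A_n^*)/n=2N^{(N-2)/2n}n^{-1/2}\,\E\sqrt x$.
For fixed $k$ we have $\pi_k+\pi_{N-k}\to k^{k-1}e^{-k}/k!$.
Since $x\le2/\min(k,l)$, the terms with $\min(k,l)$ large are uniformly negligible. This proves the formula for $A_n^*$.

For the upper bound, take connected cubic graphs whose girth tends to infinity, with unit weights.
By (A5), $Z^{1/n}\to4/\sqrt3$, and the random spanning trees converge locally to the wired forest of the $3$-regular tree.
In that tree a random walk ever visits a given neighbor of its starting point with probability $1/2$.
By Wilson's algorithm, the descendants of a vertex in the wired forest therefore form a branching process in which each of two possible children is present independently with probability $1/2$.
Its total size is $k\ge1$ with probability
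$$
q_k=\frac{4^{-k}}{k+1}\binom{2k}k,\qquad\sum_{k\ge1}q_k=1.
$$
So the expected proportion of tree edges that cut off $k$ vertices tends to $q_k$.
When the girth exceeds $k$, such a cut has $k+2$ edges.
As $c(S)^{-1/2}\le1$ for every cut, Proposition \ref{prop:voronoi} yields
$$
\gamma\le2\Big(\frac4{\sqrt3}\Big)^{1/2}\sum_{k\ge1}\frac{q_k}{\sqrt{k+2}}.
$$
The first eight terms sum to less than $0.307$.
Since $4^{-k}\binom{2k}k\le(\pi k)^{-1/2}$, the others sum to at most $\pi^{-1/2}\sum_{k\ge9}\frac1{k(k+2)}<0.060$.
The factor in front is less than $3.04$, so $\gamma<1.12$.
\end{proof}

\subsection{Instability of $A_n^*$}
Let $N\ge4$ and write $(N)_j=N(N-1)\cdots(N-j+1)$.
Let $h\ne0$ be a symmetric $N\times N$ matrix with zero diagonal and zero row sums; for example, put alternating signs on a $4$-cycle.
Put $\|h\|^2=\sum_{i,j}h_{ij}^2$, and let $\Lambda_\varepsilon$ be the cut lattice with weights $1+\varepsilon h_{ij}$.

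\begin{Prop}\label{prop:hessian}
With $\tau=(5N+14-18/N)/(8N-1)$,
$$
\frac{\iq(\Lambda_\varepsilon)}{\iq(\Lambda_0)}
=1-\varepsilon^2\,\frac{(8N-1)\|h\|^2}{4(N)_4}\cdot\frac{\E[\sqrt x\,(x-\tau)]}{\E\sqrt x}+O(\varepsilon^3).
$$
\end{Prop}
\begin{proof}
For a set $U$ of $k$ vertices, let $Z_U$ be the weighted number of spanning trees on $U$. Put
$$
s=\sum_{i,j\in U}h_{ij},\qquad r_U=\sum_{i,j\in U}h_{ij}^2+\sum_{i\in U}\Big(\sum_{j\in U}h_{ij}\Big)^2.
$$
The value of $s$ is the same for $U$ and its complement, and the cut between them has weight $kl-\varepsilon s$.
If $L_U$ is the Laplacian of the weights $h_{ij}$ on $U$, then
$$
Z_U=k^{k-2}\det\Big(1+\frac{\varepsilon L_U}k\Big)
=k^{k-2}\Big(1+\frac{\varepsilon s}k+\varepsilon^2\frac{s^2-r_U}{2k^2}+O(\varepsilon^3)\Big).
$$
By Proposition \ref{prop:voronoi},
$$
\iq(\Lambda_\varepsilon)=\sum_{\emptyset\ne U\subsetneq V}Z_V^{\frac1{2n}-1}Z_UZ_{V\setminus U}\,(kl-\varepsilon s)^{1/2}.
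$$
Divide a summand by its value at $\varepsilon=0$. The coefficient of $\varepsilon$ is a multiple of $s$, and the coefficient of $\varepsilon^2$ is
\begin{equation}\label{eq:second}
\Big(1-\frac1{2n}\Big)\frac{\|h\|^2}{2N^2}+\frac{(N^2-N-\frac14)s^2}{2k^2l^2}-\frac{r_U}{2k^2}-\frac{r_{V\setminus U}}{2l^2}.
\end{equation}
Average over the sets $U$ of size $k$, and put $f_j=(k)_j/(N)_j$.
Because the row sums vanish, the averages of $s$, $s^2$ and $r_U$ are
$$
0,\qquad 2\|h\|^2(f_2-2f_3+f_4)=\frac{2\|h\|^2k^2l^2(1-x)}{(N)_4},\qquad\|h\|^2(2f_2-f_3).
$$
Hence the average of \eqref{eq:second} is $\|h\|^2$ times
$$
\frac{1-\frac1{2n}}{2N^2}+\frac{(N^2-N-\frac14)(1-x)}{(N)_4}-\frac{3N-2-2Nx}{2(N)_3}
=\frac{(8N-1)(\tau-x)}{4(N)_4}.
$$
At $\varepsilon=0$ the total contribution of the sets of size $k$ is proportional to $\pi_k\sqrt x$. The formula follows.
\end{proof}

\begin{Thm}\label{thm:unstable}
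For $n\ge16$ we have $\iq(\Lambda_\varepsilon)<\iq(A_n^*)$ for all small $\varepsilon\ne0$.
\end{Thm}
\begin{proof}
We must show that $\E[\sqrt x\,(x-\tau)]>0$ for $N\ge17$.
For the eight values $17\le N\le24$, evaluation of the finite sum given by \eqref{eq:pi} shows that it exceeds $10^{-3}$. The smallest value, about $0.0016$, occurs at $N=17$.

Let $u=1/N\le1/25$. We have $\tau\le\theta:=\frac58+1.83u<\frac34$, so it is enough to treat $\theta$ in place of $\tau$. We use the identity
$$
\sqrt x\,(x-\theta)=\Big(\frac34-\theta\Big)x-\frac{1+4\theta}{16}+\Big(\sqrt x-\frac12\Big)^2\Big(\sqrt x+\frac14+\theta\Big).
$$
The complete graph has $\frac12(N-1)(N+6)N^{N-4}$ spanning forests with two components \cite{Moon}. Therefore
$$
\E x=\frac{(N-1)(N+6)}{2N^2}\ge\frac12+2.3u.
$$
The last term of the identity is nonnegative, and we keep it only for $\min(k,l)=1$, where $x=1$, and for $\min(k,l)=2$, where $x\ge1/2$.
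The probabilities of these events are
$$
(1-u)^{N-3}\ge e^{-1}(1+\tfrac52u),\qquad(1-2u)^{N-3}\ge e^{-2}(1+4u).
$$
The inequalities follow by expanding the logarithms in $u$, since all nonconstant coefficients are positive.
Substitution gives
$$
\E[\sqrt x\,(x-\theta)]\ge0.025-0.44u-3.8u^2>0.\qedhere
$$
\end{proof}

\section{Short fundamental cycles}\label{sec:short}

From now on we are in the cographic case, and $c_e$ is the length of $e$.
The tree $T=E\setminus B$ is the random spanning tree for the conductances $1/c_e$, and $p_e=\PP(e\notin T)$.

\begin{Thm}\label{thm:short}
There are absolute constants $\delta,C_0>0$ such that every connected graph of genus $m\ge1$ and total length $W$ satisfies
$$
\E\,\#\big\{e\in B:\ c(S_{B-e})\le C_0W/\sqrt m\big\}\ge\delta m.
$$
\end{Thm}

The proof occupies this section. We show that two walks started at the ends of a typical edge have a fixed chance of meeting within length $O(W/\sqrt m)$.

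\subsection{Green functions}
The case $m=1$ is trivial, so let $m\ge2$.
Repeatedly remove vertices of degree one and suppress vertices of degree two, adding the lengths of the merged edges.
This preserves the law of the family of fundamental cycles and does not increase $W$.
We may thus assume that all degrees are at least three, so that $|E|\le3m$. We scale the lengths so that $W=m$.

Call an edge \emph{good} if $p_e\ge1/6$ and $c_e\le4$.
Since $\sum p_e=m$, at least $m/2$ edges have $p_e\ge1/6$, while at most $m/4$ edges have $c_e>4$.
Let $d(x)$ be the number of ends of good edges at the vertex $x$, and put
$$
D=\sum_xd(x)\in[m/2,\,6m],\qquad t=576\sqrt D.
$$
Add a root $o$, joined to each $x$ by an edge of conductance $d(x)/t$.
Consider the continuous-time walk whose jump rates are the conductances, killed at $o$.
Its Green function $G(x,y)$ is the expected time spent at $y$ starting from $x$.
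It is the inverse of the Laplacian with $o$ removed, so it is symmetric and
\begin{equation}\label{eq:mass}
\sum_yG(x,y)d(y)=t\qquad(x\in V).
\end{equation}
For a good edge $e=uv$, let $G_e$ be the Green function after $e$ is deleted. Put
$$
\Phi(x)=\sum_yd(y)G(x,y)^2=\sum_{e=uv\text{ good}}\big(G(x,u)^2+G(x,v)^2\big).
$$

\begin{Lem}\label{lem:green}
For every good edge, $G_e\le6G$ entrywise. If $d(x)>0$, then
$$
\sum_{e=uv\text{ \rm good}}G_e(u,x)G_e(v,x)\ge\Phi(x)/8.
$$
\end{Lem}
\begin{proof}
Put $\nabla_e(x)=G(x,u)-G(x,v)$.
Then $\nabla_e(u)\ge0\ge\nabla_e(v)$, and $R=\nabla_e(u)-\nabla_e(v)$ is the effective resistance across $e$.
Adding the root does not increase resistances, so (A2) gives $R\le(1-p_e)c_e\le5c_e/6$.
The formula for a rank-one change of an inverse gives
\begin{equation}\label{eq:rankone}
G_e(x,y)=G(x,y)+\frac{\nabla_e(x)\nabla_e(y)}{c_e-R},\qquad\frac R{c_e-R}\le5.
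\end{equation}
Suppose that $\nabla_e(x)$ and $\nabla_e(y)$ are positive.
The function $\nabla_e$ vanishes at $o$ and is harmonic on $V\setminus\{u,v\}$, so $\nabla_e(x)\le R\,\PP_x(\text{hit }u)$. Also $\nabla_e(y)\le G(u,y)$.
By the strong Markov property, the product is at most $R\,G(x,y)$.
If both values are negative we argue with $v$, and in the remaining cases the product is not positive.
Hence $G_e\le6G$.

By \eqref{eq:rankone}, deleting $e$ does not decrease the larger of $G(u,x)$ and $G(v,x)$, and it multiplies their difference by a factor between $1$ and $6$.
From $2ab=a^2+b^2-(a-b)^2$ we get
\begin{equation}\label{eq:product}
G_e(u,x)G_e(v,x)\ge\tfrac14\big(G(x,u)^2+G(x,v)^2\big)-18\nabla_e(x)^2.
\end{equation}
The Dirichlet energy of $G(x,\cdot)$ is $G(x,x)$, so $\sum_{e\text{ good}}\nabla_e(x)^2\le4G(x,x)$.
By \eqref{eq:mass} and the Cauchy--Schwarz inequality, $\Phi(x)\ge t^2/D=576^2$.
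If $d(x)>0$, it follows that $G(x,x)\le\Phi(x)^{1/2}\le\Phi(x)/576$.
Summing \eqref{eq:product} gives at least $(\frac14-\frac{72}{576})\Phi(x)=\Phi(x)/8$.
\end{proof}

\subsection{Intersections of random walks}
For a good edge $e=uv$, let $\xi$ and $\zeta$ be independent killed walks from $u$ and $v$ in the network without $e$.
Let $H_e$ be the event that $\zeta$ meets the loop-erasure of $\xi$ at a vertex of $V$.

\begin{Lem}\label{lem:meet}
We have $\sum_{e\text{ \rm good}}\PP(H_e)\ge\delta_0D$, where $\delta_0=2^{-9}6^{-4}$.
\end{Lem}
\begin{proof}
Put $\alpha(x)=d(x)/\Phi(x)$ and
$$
J_e=\iint\one[\xi_s=\zeta_{s'}]\,\alpha(\xi_s)\,ds\,ds',
$$
integrated over the lifetimes of the walks. By Lemma \ref{lem:green},
$$
\sum_e\E J_e=\sum_x\alpha(x)\sum_eG_e(u,x)G_e(v,x)\ge D/8.
$$
The times spent by $\xi$ at $x$ and at $y$ have expected product $(G_e(u,x)+G_e(u,y))G_e(x,y)$.
We use $G_e\le6G$, the inequality $(a+b)(a'+b')\le a^2+b^2+a'^2+b'^2$, and the symmetry between $x$ and $y$. This gives
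$$
\sum_e\E J_e^2\le2\cdot6^4\sum_{x,y}\alpha(x)\Phi(x)\,\alpha(y)G(x,y)^2
=2\cdot6^4\sum_y\alpha(y)\Phi(y)=2\cdot6^4D.
$$

We now follow \cite{LyPS}.
Condition on the two walks up to times $s,s'$ with $\xi_s=\zeta_{s'}$, and let $z_0,\dots,z_k$ be the loop-erasure of $\xi$ up to time $s$.
Let $i$ be the least index such that $\xi$ visits $z_i$ at a time $\ge s$, and define $j$ in the same way for $\zeta$ and $s'$.
The two futures are independent and identically distributed, so $j\le i$ with probability at least $1/2$.
The vertices $z_0,\dots,z_i$ survive in the final loop-erasure of $\xi$, so $j\le i$ implies $H_e$.
Integrating over $s,s'$ gives $\E[J_e\one_{H_e}]\ge\frac12\E J_e$.
By the Cauchy--Schwarz inequality,
$$
(D/16)^2\le\Big(\sum_e\E[J_e\one_{H_e}]\Big)^2\le2\cdot6^4D\sum_e\PP(H_e).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:short}]
Let $\ell_e$ be the total length of the steps of $\xi$ and $\zeta$ along edges of $\Gamma$.
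An edge of length $c_f$ is crossed at rate $1/c_f$, so a walk at $x$ gains length at rate at most $\deg(x)$.
By Lemma \ref{lem:green} and \eqref{eq:mass},
$$
\sum_{e\text{ good}}\E\ell_e\le6\sum_x\deg(x)\sum_ud(u)G(u,x)=12|E|t\le72Dt.
$$
Put $L=144t/\delta_0$. Markov's inequality and Lemma \ref{lem:meet} give
$$
\sum_{e\text{ good}}\PP(H_e,\ \ell_e\le L)\ge\delta_0D/2.
$$
Run Wilson's algorithm (A3) in the rooted network without $e$, using first $\xi$ and then $\zeta$.
If $H_e$ holds and $\ell_e\le L$, the resulting tree contains a path from $u$ to $v$ in $\Gamma-e$ of length at most $L$.
The existence of such a path is an increasing event that does not involve the edges at $o$.
By (A4), its probability does not decrease when all but one of these edges are deleted.
After that deletion the tree restricts to the random spanning tree of $\Gamma-e$, which is $T$ conditioned on $e\notin T$. Therefore
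$$
\PP\big(e\in B,\ c(S_{B-e})\le L+4\big)\ge\tfrac16\,\PP(H_e,\ \ell_e\le L).
$$
The sum over good edges is at least $\delta_0m/24$, and $L+4=O(\sqrt m)=O(W/\sqrt m)$.
\end{proof}

\section{Cographic zonotopes}\label{sec:cographic}

\subsection{Lower bound}

\begin{Thm}\label{thm:cographic}
There is an absolute constant $c>0$ such that every cographic zonotope $P\subset\R^n$ satisfies $\iq(P)\ge c\,n^{3/4}$.
\end{Thm}
\begin{proof}
Fix $y>0$ and put $\mu=\sum_{e:\,y_e\ge y}p_e$. We first prove that
\begin{equation}\label{eq:weak}
y\mu\le C_1n^{1/4}\sigma(P)
\end{equation}
with an absolute constant $C_1$.
The weights may have very different sizes, so we separate them into scales. For $j\in\Z$ put
$$
X_j=\{e:\ y_e\ge y,\ 2^{j-1}<c_e/p_e\le2^j\},\qquad\mu_j=\sum_{e\in X_j}p_e,\qquad u_j(I)=c(S_I\cap X_j).
$$

For nonempty $X_j$, the random minor on $X_j$ has total length at most $2^j\mu_j$, and its genus $m\le n$ has mean $\mu_j$.
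Thus $\E[m\one_{m\ge\mu_j/2}]\ge\mu_j/2$.
When $m\ge\mu_j/2$, the length bound in Theorem \ref{thm:short} is at most $2^jK$, where $K=2C_0\sqrt n$.
Theorem \ref{thm:short}, equation \eqref{eq:exchange} and Lemma \ref{lem:local} therefore give
\begin{equation}\label{eq:many}
\sum_Iw_I\min\{u_j(I),2^jK\}\ge\delta\mu_j/2.
\end{equation}
Put $\lambda_I=|\nu_I|/y$. Since $c_e|a_e|^2=p_e^2/(c_ey_e^2)$, Lemma \ref{lem:trace} gives
\begin{equation}\label{eq:few}
\sum_Iw_I\frac{2^ju_j(I)^2}{\lambda_I^2}\le2\mu_j.
\end{equation}

Let $\eta=\delta/8$. For any $\lambda,r>0$ and any nonnegative numbers $u_j$,
\begin{align*}
\sum_j\min\{u_j,2^jK\}
&\le\sum_{2^j\le r}2^jK+\sum_{2^j>r}\Big(\frac{\lambda^2}{4\eta\,2^j}+\frac{\eta\,2^ju_j^2}{\lambda^2}\Big)\\
&\le2Kr+\frac{\lambda^2}{2\eta r}+\eta\sum_j\frac{2^ju_j^2}{\lambda^2}.
\end{align*}
For $r=\lambda/(2\sqrt{\eta K})$ the first two terms add up to $2\lambda\sqrt{K/\eta}$.
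Apply this with $\lambda=\lambda_I$ and $u_j=u_j(I)$, multiply by $w_I$, and sum over $I$.
By \eqref{eq:sigma}, \eqref{eq:many} and \eqref{eq:few},
$$
\frac{\delta\mu}2\le2\sqrt{K/\eta}\;\frac{\sigma(P)}y+\frac{\delta\mu}4.
$$
This proves \eqref{eq:weak}.

Choose an edge $e$ with probability $p_e/n$, and put $b=C_1n^{1/4}\sigma(P)/n$.
By \eqref{eq:weak}, the probability that $\log(y_e/b)\ge s$ is at most $\exp(-s)$.
So the mean of $\log(y_e/b)$ is at most $1$, and $\prod y_e^{p_e/n}\le3b$.
Thus \eqref{eq:key} holds with $\beta_n=(3C_1)^{-1}n^{-1/4}$, and Proposition \ref{prop:induction} completes the proof.
\end{proof}

\subsection{Ramanujan graphs}
Fix a prime $p\equiv1\pmod4$ with $p>2^{12}$, and put $d=p+1$.
For each large prime $q\equiv1\pmod{4p}$, let $\Gamma$ be the $d$-regular graph of (A6), with unit lengths.
It has $N=q(q^2-1)/2$ vertices and girth $g\ge\frac23\log_pN$.
The nontrivial eigenvalues of its simple random walk have absolute value at most $\theta=p^{-5/12}$, because $2/\sqrt p\le\theta$.
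In particular $\theta^g\le N^{-5/18}$, and so
\begin{equation}\label{eq:girth}
\sum_{k\ge g-1}(k+1)\theta^k=O(N^{-1/4}).
\end{equation}
The implied constants in this subsection depend only on the fixed prime $p$.

\begin{Lem}\label{lem:long}
For every edge $e=uv$ and every $L\ge1$,
$$
\PP\big(e\in B,\ |S_{B-e}|\le L\big)=O\big(L^2/N+N^{-1/4}\big).
$$
\end{Lem}
\begin{proof}
Join every vertex to a new root by an edge of conductance $z=d/L$, and let $F$ be the part in $\Gamma$ of the random spanning tree of this network.
Let $\nabla$ be the gradient and $\Delta=\nabla^T\nabla$ the Laplacian of $\Gamma$.
By (A2), $T$ and $F$ are determinantal with kernels
$$
Y=\nabla\Delta^+\nabla^T,\qquad Y_z=\nabla(\Delta+z)^{-1}\nabla^T.
$$
The nonzero eigenvalues of $\Delta$ are at least $d/2$, so $0\le Y\le(1+2/L)Y_z$ as quadratic forms.
Hence a set of at most $L$ edges is at most $\exp(2)$ times as likely to lie in $T$ as in $F$.

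Sum this over the simple paths from $u$ to $v$ that avoid $e$ and have at most $L$ edges.
A forest contains at most one of them, and each has at least $g-1$ edges.
So it suffices to bound the probability that $F$ joins $u$ to $v$ by a path with at least $g-1$ edges.

Generate $F$ by Wilson's algorithm, starting with discrete-time walks $\xi$ from $u$ and $\zeta$ from $v$.
Each survives a step with probability $r=L/(L+1)$.
Such a path forces $\xi_i=\zeta_j\in V$ for some $i,j$ with $i+j\ge g-1$.
The transition matrix is symmetric, so for $i+j=k$ this coincidence has probability at most $r^k(1/N+\theta^k)$.
By \eqref{eq:girth}, the total is at most
$$
\sum_{k\ge g-1}(k+1)r^k\Big(\frac1N+\theta^k\Big)\le\frac{(L+1)^2}N+O(N^{-1/4}).\qedhere
$$
\end{proof}

In particular, the scale $W/\sqrt m$ in Theorem \ref{thm:short} cannot be improved.

\begin{Thm}\label{thm:upper}
There is an absolute constant $C$ such that for every $n\ge1$ some flow lattice $\Lambda$ of rank $n$ has $\iq(\Lambda)\le C\,n^{3/4}$.
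\end{Thm}
\begin{proof}
The graph above has genus $n=(d/2-1)N+1$ and $Z\le2^{|E|}$, so $Z^{1/2n}=O(1)$.
Use Lemma \ref{lem:long} for $L\le\sqrt N$ and the trivial bound for larger $L$. For each edge,
$$
\E\big[\one_{e\in B}|S_{B-e}|^{-1/2}\big]=\frac12\int_1^\infty\PP\big(e\in B,\ |S_{B-e}|\le L\big)\frac{dL}{L^{3/2}}=O(N^{-1/4}).
$$
By Proposition \ref{prop:voronoi}, its flow lattice has $\iq\le C_2n^{3/4}$. We take $C_2\ge2$, so that the same bound holds for a single loop.

By the prime number theorem in arithmetic progressions, consecutive ranks obtained in this way have bounded ratio.
So there is $a_0>0$ such that, for every $n\ge1$, one of these ranks equals $an$ with $a_0\le a\le1$.
Put $C=2^{1/(4a_0)}C_2$ and argue by induction on $n$.
If $a=1$ we are done. Otherwise Lemma \ref{lem:sum}, applied in ranks $an$ and $(1-a)n$, gives a flow lattice of rank $n$ with
$$
\iq(\Lambda)\le C_2^{\,a}C^{1-a}\big(a^a(1-a)^{1-a}\big)^{-1/4}n^{3/4}\le2^{1/4}(C_2/C)^{a_0}\,C\,n^{3/4}=C\,n^{3/4}.\qedhere
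$$
\end{proof}

\section{Speculation}\label{sec:spec}

Space-tiling zonotopes correspond to regular matroids \cite{McM}.
By Seymour's theorem \cite{Sey}, every regular matroid is assembled by $1$-, $2$- and $3$-sums from graphic matroids, cographic matroids and copies of one matroid on ten elements.
We therefore expect that every space-tiling zonotope in $\R^n$ has $\iq\ge c\,n^{3/4}$.
The proof of Theorem \ref{thm:cographic} uses only unimodularity, closure under minors and Theorem \ref{thm:short}.
What is missing is the analogue of Theorem \ref{thm:short} for the fundamental cocircuits of a regular matroid, which we have not proved.

We also do not know the first dimension in which $A_n^*$ ceases to minimize $\iq$ among lattices of the first kind.
By \cite{CN,HS} and Theorem \ref{thm:unstable}, it lies between $4$ and $16$.

\section{Appendix}

In a finite connected network, the random spanning tree has probability proportional to the product of the conductances of its edges.
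Facts (A1)--(A4) are standard; see \cite{LP}.

\begin{enumerate}
\item[(A1)] \emph{Matrix-forest theorem.}
The determinant of the Laplacian with the rows and columns of a nonempty vertex set $U$ removed is the total weight of the spanning forests in which each tree contains exactly one vertex of $U$.

\item[(A2)] \emph{Transfer currents} (Kirchhoff, Burton--Pemantle).
Let $\nabla$ be the gradient, with each row multiplied by the square root of the conductance.
The probability that the tree contains a given set of edges is the corresponding principal minor of $\nabla(\nabla^T\nabla)^+\nabla^T$.
The pseudo-inverse may be replaced by the inverse of the Laplacian with one vertex removed.
In particular, an edge lies in the tree with probability equal to its conductance times the effective resistance across it.

\item[(A3)] \emph{Wilson's algorithm.}
Start with a root. From each vertex in turn, run an independent network walk until it hits the tree built so far, and add its loop-erasure.
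The result is the random spanning tree.
On a transient graph, the same procedure with the root at infinity gives the wired spanning forest.

\item[(A4)] \emph{Monotonicity} (Feder--Mihail).
If an increasing event does not depend on an edge $f$ and $f$ is not a bridge, then deleting $f$ does not decrease the probability of the event.

\item[(A5)] \emph{Large girth.}
For connected cubic graphs whose girth tends to infinity, the uniform spanning trees, seen from a uniform vertex, converge locally to the wired spanning forest of the $3$-regular tree \cite{AL}.
The number of spanning trees is $(4/\sqrt3+o(1))^{|V|}$ \cite{McK,Ly}.

\item[(A6)] \emph{Ramanujan graphs} \cite{LuPS}.
Let $p,q\equiv1\pmod4$ be primes, with $q$ large and $p$ a square modulo $q$.
There is a connected $(p+1)$-regular graph on $q(q^2-1)/2$ vertices with girth at least $2\log_pq$, all of whose adjacency eigenvalues other than $p+1$ have absolute value at most $2\sqrt p$.
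\end{enumerate}

\end{document}
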